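\documentclass{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{definitiontemp}[theorem]{Definition}
\newenvironment{definition}{\begin{definitiontemp}
\normalfont}{\end{definitiontemp}}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\h}{\mathcal{H}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}

\title{A product formula for the Frobenius map of the mirror quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write the Frobenius map of the mirror quintic family as a product of six series in the Gauss-Manin connection. This gives a short proof of Shapiro's formula for its matrix at the point of maximally unipotent monodromy.
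\end{abstract}

\maketitle

\section{Introduction}
The $p$-adic approach to the integrality of instanton numbers \cite{ksv, vologodsky} requires the matrix of the Frobenius map of a mirror family at its point of maximally unipotent monodromy. For the mirror quintic and $p\neq2,5$ this matrix was found by Shapiro \cite{quintic}. Let $\omega$ be the class of the holomorphic $3$-form and $\delta$ the logarithmic Gauss-Manin derivative. In the basis $\omega,\delta\omega,\delta^2\omega,\delta^3\omega$ the diagonal entries are $p^3,p^2,p,1$, the coefficient of $\delta^3\omega$ in $\Fr\omega$ is $p^3\frac{24}{25}\Delta_3$, and all other entries vanish. Here
\begin{equation}\label{delta3}
\Delta_3=\sum_{n\geq3}\ \sum_{0<j<i<n}\frac{B_n(n-1)!}{ij}-\frac16\Big(\sum_{n\geq1}B_n(n-1)!\Big)^3,
\end{equation}
where $\sum B_nz^n=\exp(z+z^p/p)$. The sequel \cite{gamma} identifies $3\Delta_3$ with a value of the Kubota-Leopoldt $L$-function.

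We give a short proof of this result. Put $(s)_n=s(s+1)\cdots(s+n-1)$ and $G(s)=\sum B_n\,(s)_n$. Integration by parts shows that, before any passage to the boundary,
\begin{equation}\label{product}
\Fr\omega=p^3\,G(\delta)\,G(-\delta/5)^5\,\omega,
\end{equation}
with one factor for each monomial in the equation of the quintic. At the boundary $\delta^4=0$. The series $\log G$ is odd with cubic coefficient $\Delta_3$, so the product becomes $1+(1-5/5^3)\Delta_3\delta^3$, which is Shapiro's formula.

The proof in \cite{quintic} uses the symplectic pairing, Griffiths transversality and the Yukawa coupling to set up a table of coefficients, and then sums each column of the matrix separately. Beukers and Vlasenko \cite{bv} treat the Dwork family in every dimension (with $p>5$ for the quintic), using higher Hasse-Witt conditions and supercongruences from their theory of Dwork crystals. Kedlaya \cite{kedlaya} indicates how to obtain the matrix as a limit of Frobenius intertwiners of hypergeometric equations with distinct exponents; see also \cite{ah}. We need none of these tools. Our inputs are the comparison of Dwork and de Rham cohomology for a smooth hypersurface, which is also the starting point of \cite{quintic}, and textbook properties of the Dwork exponential and of Morita's function $\Gamma_p$.

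Several ingredients are borrowed. The exact forms used in Section \ref{classes} and the differential equation of the Dwork exponential appear in \cite{quintic}. For monomials of low degree, an analogue of the factorial formula of Lemma \ref{monomials} is in \cite[\S3]{bv}. The identity $G(s)=\Gamma_p(-s)$ is in \cite{gamma}, and we verify it by the argument attributed there to A. Mellit. That Dwork's Frobenius produces $\Gamma_p$ goes back to \cite{boyarsky}. The closest work in spirit is that of Bai, Pomerleano and Seidel \cite{bps}, who find a product of Gamma functions as the constant term of the Frobenius map for mirrors of toric Fano varieties. Our contribution is to prove \eqref{product} on the whole family. This one identity gives both the regularity of the Frobenius matrix at the boundary and its value there.

\section{Preliminaries}
Let $V_\lambda\subset\mathbb{P}^4$ be the zero set of
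$$\varphi_\lambda=\lambda(x_0^5+x_1^5+x_2^5+x_3^5+x_4^5)+x_0x_1x_2x_3x_4.$$
The middle cohomology of the mirror quintic is the part of $H^3(V_\lambda)$ that is invariant under multiplying the $x_i$ by fifth roots of unity with product $1$. The boundary point is $\lambda=0$.

Fix a prime $p\neq2,5$, and $\pi$ with $\pi^{p-1}=-p$. Put $K=\qp(\pi,\mu_5)$ and let $E$ be the completion of $K(\lambda)$ for the Gauss norm $|\sum c_i\lambda^i|=\max|c_i|$. The derivation $\lambda\partial_\lambda$ and the substitution $\lambda\mapsto\lambda^p$ extend continuously to $E$.

Let $R$ be the closure in $E$ of $\qp[\lambda,(1+5^5\lambda^5)^{-1}]$. Since $1+5^5\lambda^5$ is a unit of $\zp[[\lambda]]$, the Gauss norm of a function in the latter ring is the supremum of the absolute values of its Taylor coefficients at $0$. Hence $R$ embeds in $\qp[[\lambda]]$, and \emph{evaluation at $\lambda=0$ is continuous on $R$}.

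The Dwork exponential is $f(z)=\exp(z+z^p/p)=\sum B_nz^n$. It satisfies
\begin{equation}\label{dworkexp}
f(-\pi z)=e^{\pi(z^p-z)},\qquad -z^{p-1}f(z)=f(z)-f'(z).
\end{equation}
Dwork's estimate \cite[Theorem 4.2.22]{cohen} is
\begin{equation}\label{estimate}
\ord_p(\pi^nB_n)\geq n(p-1)/p^2.
\end{equation}

Morita's $\Gamma_p$ is the continuous function on $\zp$ with $\Gamma_p(n)=(-1)^n\prod_{0<j<n,\,p\nmid j}j$ for $n\geq0$. Near $0$ its logarithm is an odd power series:
\begin{equation}\label{loggamma}
\log\Gamma_p(s)=\Gamma_p'(0)s-\sum_{k\geq3\text{ odd}}L_p(k,\tau^{1-k})\frac{s^k}{k},
\end{equation}
where $L_p$ is the Kubota-Leopoldt $L$-function and $\tau$ is the Teichm\"uller character; see \cite[Chapter 7]{robert} and \cite[Proposition 11.5.19]{cohen}.\footnote{Only the oddness is needed to express the Frobenius matrix in terms of $\Delta_3$.}

\section{General structures}
We recall Dwork's construction of the Frobenius map. The point $\lambda=0$ plays no part in this section.

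\subsection{Dwork cohomology}
Give $x_i,dx_i$ degree $1$ and $t,dt$ degree $-5$. For $\rho>1$ let $\Omega^k_\rho$ be the Banach space of $k$-forms of degree $0$ in $x_0,\dots,x_4,t$ over $E$ that converge on the closed polydisc of radius $\rho$. Put $\Omega^k=\bigcup_{\rho>1}\Omega^k_\rho$ and
$$D=e^{-\pi t\varphi_\lambda}\circ d\circ e^{\pi t\varphi_\lambda},\qquad H=\Omega^6/D\Omega^5,$$
where $d$ is $E$-linear. We write $dx=dx_0\cdots dx_4$, denote by $[g]$ the class of $g\,dx\,dt$, and put $\omega=[1]$.

\subsection{The Gauss-Manin connection and the Frobenius map}
Let $F$ raise each of $\lambda,x_i,t$ to the $p$-th power, and define
$$\delta=e^{-\pi t\varphi_\lambda}\circ\lambda\partial_\lambda\circ e^{\pi t\varphi_\lambda},\qquad
\Fr=p^{-2}\,e^{-\pi t\varphi_\lambda}\circ F^*\circ e^{\pi t\varphi_\lambda}.$$
Both operators preserve $\Omega^k$ (the second by \eqref{dworkexp} and \eqref{estimate}) and commute with $D$. So they act on $H$, and
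\begin{equation}\label{commute}
\delta\circ\Fr=p\Fr\circ\,\delta.
\end{equation}
The factor $p^{-2}$ converts Dwork's normalization to the usual one, as in \cite{quintic}.

\subsection{Comparison with de Rham cohomology}
The quintic $V_\lambda$ over $E$ has smooth reduction, because $|5\lambda(1+5^5\lambda^5)|=1$. We use two standard facts.
\begin{enumerate}
\item[(a)] The space $H$ is unchanged if only polynomial forms are used, and it is isomorphic to the $204$-dimensional space $H^3_{dR}(V_\lambda/E)$. Under this isomorphism $\delta$ is the Gauss-Manin derivative and $\omega$ is the class of a holomorphic $3$-form \cite{katz, bb}.\footnote{One may first extend $E$ to a complete discretely valued field with perfect residue field. The comparison descends to $E$ on applying a continuous $E$-linear retraction to the coefficients.}
\item[(b)] The classes $\omega,\delta\omega,\delta^2\omega,\delta^3\omega$ form a basis of the invariant part of $H^3_{dR}(V_\lambda/E)$ \cite{coxkatz}.
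\end{enumerate}

By a familiar argument, finite dimensionality lets us take the class of a convergent series term by term.

\begin{lemma}\label{continuity}
For each $\rho>1$ the map $\Omega^6_\rho\to H$ is continuous.
\end{lemma}
\begin{proof}
Choose polynomial forms $e_j$ representing a basis of $H$. For $1+1/n\leq\rho$, the triples
$$(\alpha,c,\eta)\in\Omega^6_\rho\times E^{204}\times\Omega^5_{1+1/n}\quad\text{with}\quad\alpha=\sum c_je_j+D\eta$$
form a Banach space $Z_n$. The images of the projections $Z_n\to\Omega^6_\rho$ cover $\Omega^6_\rho$. By Baire's theorem one image is not meagre, and by the open mapping theorem that projection is open and onto. Hence the coordinates $c$ of the class of $\alpha$ satisfy $|c|\leq C|\alpha|$ for a constant $C$.
\end{proof}

\section{The monomial classes and the cohomology near $\lambda=0$}\label{classes}
Put
$$y_i=-\pi\lambda tx_i^5,\qquad z=-\pi tx_0x_1x_2x_3x_4,$$
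so that $\pi t\varphi_\lambda=-(y_0+\dots+y_4+z)$. For $a=(a_0,\dots,a_4)$ write $y^a=\prod y_i^{a_i}$ and $|a|=\sum a_i$.

\subsection{Integration by parts}
The class of a monomial in $y_i$ and $z$ is a product with one factor for each variable.

\begin{lemma}\label{monomials}
For all $a_0,\dots,a_4,b\geq0$,
$$[y^az^b]=(\delta+1)_b\prod_{i=0}^4(-\delta/5)_{a_i}\,\omega.$$
\end{lemma}
\begin{proof}
Let $m=y^az^b$, so that $\delta m=(|a|-\sum y_i)m$. The functions
\begin{align*}
(\partial_t+\pi\varphi_\lambda)(tm)&=\Big(|a|+b+1-\sum y_i-z\Big)m,\\
(\partial_{x_i}+\pi t\,\partial_{x_i}\varphi_\lambda)(x_im)&=(5a_i+b+1-5y_i-z)m
\end{align*}
have class zero. The first gives $[zm]=(\delta+1+b)[m]$. The second then gives $[y_im]=(-\delta/5+a_i)[m]$. The lemma follows by induction on $|a|+b$.
\end{proof}

\subsection{The Picard-Fuchs equation}
We now describe the fiber at the boundary.

\begin{definition}
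Let $\h$ be the $R$-span of $\omega,\delta\omega,\delta^2\omega,\delta^3\omega$. For $v=\sum_{i=0}^3r_i\delta^i\omega\in\h$ put
$$v|_0=\sum_{i=0}^3r_i(0)s^i\in\qp[s]/(s^4).$$
\end{definition}

By the properties of $R$, the module $\h$ is closed in $H$ and $v\mapsto v|_0$ is continuous.

\begin{lemma}\label{fiber}
We have $\delta\h\subset\h$ and $(\delta v)|_0=s\cdot v|_0$ for $v\in\h$. In particular, for every $P\in\qp[s]$ the class $P(\delta)\omega$ lies in $\h$, and $(P(\delta)\omega)|_0=P(s)$.
\end{lemma}
\begin{proof}
The operator $\partial_{x_0}+\pi t\,\partial_{x_0}\varphi_\lambda$ sends $\pi^3\lambda^4t^3(x_1x_2x_3x_4)^4$ to $y_1y_2y_3y_4+5\lambda^5z^4$, which therefore has class zero. By Lemma \ref{monomials} this is the Picard-Fuchs equation
$$\delta^4\omega+5^5\lambda^5(\delta+1)_4\,\omega=0.$$
Since $1+5^5\lambda^5$ is invertible in $R$, we get $\delta^4\omega\in\lambda^5\h$. Now apply the Leibniz rule, noting that for $r\in R$ the function $\lambda\partial_\lambda r$ lies in $R$ and vanishes at $0$.
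\end{proof}

\section{The series $G$ and the constant $\Delta_3$}
Each of the six variables will contribute a copy of $G(s)=\sum_{n\geq0}B_n\,(s)_n$.

\begin{lemma}\label{seriesG}
The series $G$ converges uniformly on the disc $\ord_ps\geq2$ in $\cp$, and $G(s)=\Gamma_p(-s)$ for $s\in p^2\zp$. Moreover
$$\log G(s)=\gamma s+\Delta_3s^3+O(s^5),\qquad\text{where }\gamma=\sum_{n\geq1}B_n(n-1)!,$$
and $\Delta_3=L_p(3,\tau^{-2})/3$.
\end{lemma}
\begin{proof}
Among $0,\dots,n-1$ there are at least $n/p$ multiples of $p$ and at least $n/p^2$ multiples of $p^2$. So $\ord_p(s)_n\geq n/p+n/p^2$ on the disc. With \eqref{estimate} this gives $\ord_p(B_n\,(s)_n)\geq n\frac{p-2}{p(p-1)}$. Thus $G$ is analytic on the disc, and its Taylor coefficients may be computed term by term.

For an integer $n\geq0$, the number $G(-n)/n!=\sum_{k\leq n}(-1)^kB_k/(n-k)!$ is the coefficient of $u^n$ in $e^uf(-u)=\exp(-u^p/p)$. Hence
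$$G(-pm)=\frac{(-1)^m(pm)!}{p^m\,m!}=\Gamma_p(pm),$$
and $G(s)=\Gamma_p(-s)$ on $p^2\zp$ by continuity. By \eqref{loggamma}, $\log G(s)=c_1s+c_3s^3+O(s^5)$ with $c_3=L_p(3,\tau^{-2})/3$. The coefficients of $s$ and $s^3$ in $G$ are therefore $c_1$ and $c_3+c_1^3/6$. On the other hand
$$G(s)=1+s\sum_{n\geq1}B_n(n-1)!\prod_{0<j<n}\Big(1+\frac sj\Big).$$
Comparing coefficients and using \eqref{delta3}, we find $c_1=\gamma$ and $c_3=\Delta_3$.
\end{proof}

\section{Calculation of the Frobenius matrix}

\begin{theorem}\label{main}
Let $p\neq2,5$. The matrix of $\Fr$ in the basis $\omega,\delta\omega,\delta^2\omega,\delta^3\omega$ has entries in $R\subset\qp[[\lambda]]$. With the images of the basis vectors as rows, its value at $\lambda=0$ is
$$\begin{pmatrix}
p^3&0&0&p^3\frac{24}{25}\Delta_3\\
0&p^2&0&0\\
0&0&p&0\\
0&0&0&1
\end{pmatrix}.$$
Here $\Delta_3$ is given by \eqref{delta3} and equals $L_p(3,\tau^{-2})/3$.
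\end{theorem}
\begin{proof}
We have $F^*(dx\,dt)=p^6(tx_0\cdots x_4)^{p-1}dx\,dt=-p^5z^{p-1}dx\,dt$. So by \eqref{dworkexp},
\begin{align*}
\Fr(dx\,dt)&=-p^3f(y_0)\cdots f(y_4)\,z^{p-1}f(z)\,dx\,dt\\
&=p^3\sum_{a,b}B_{a_0}\cdots B_{a_4}B_b\;y^a(z^b-bz^{b-1})\,dx\,dt,
\end{align*}
where $bz^{b-1}$ is $0$ for $b=0$. By \eqref{estimate} the sum converges in $\Omega^6_\rho$ for $\rho$ close to $1$. Since $(\delta+1)_b-b(\delta+1)_{b-1}=(\delta)_b$, Lemmas \ref{continuity} and \ref{monomials} give
$$\Fr\omega=p^3\sum_{a,b}B_b\,(\delta)_b\prod_{i=0}^4B_{a_i}\,(-\delta/5)_{a_i}\;\omega.$$
This convergent sum is the meaning of \eqref{product}.

By Lemma \ref{fiber} every term lies in $\h$. As $\h$ is closed, $\Fr\omega\in\h$, and by continuity we may set $\lambda=0$ term by term. Lemma \ref{seriesG} then gives, modulo $s^4$,
\begin{align*}
(\Fr\omega)|_0=p^3G(s)G(-s/5)^5
&=p^3\exp\Big(\gamma s+\Delta_3s^3-5\Big(\frac{\gamma s}{5}+\frac{\Delta_3s^3}{5^3}\Big)\Big)\\
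&=p^3\Big(1+\frac{24}{25}\Delta_3s^3\Big).
\end{align*}
This is the first row. For $i=1,2,3$, equation \eqref{commute} gives $\Fr\delta^i\omega=p^{-i}\delta^i\Fr\omega$. By Lemma \ref{fiber} this class lies in $\h$, and its value at $0$ is $p^{-i}s^i(\Fr\omega)|_0=p^{3-i}s^i$.
\end{proof}

\begin{remark}
In \cite{quintic} the Frobenius map is considered on $\h\otimes_R\cp[[\lambda]]$, and it is computed by adding up the classes of the monomials of $\Fr(dx\,dt)$. The proof above shows that this sum converges for the Gauss norm, hence coefficientwise in $\lambda$. So the matrix in Theorem \ref{main} is the one studied there. The quadratic relation $\Delta_2=0$, obtained there from the symplectic form, says that $\log G$ has no $s^2$ term.
\end{remark}

\begin{remark}
The non-vanishing of $\Delta_3$ was checked in \cite{quintic} by computer for small primes. For these it also follows from classical congruences for the Bernoulli numbers $\beta_n$. Indeed, $3\Delta_3=L_p(3,\tau^{-2})$ is the limit of $-\beta_n/n$ along $n=(p-1)p^r-2$. For $p=3$ these numbers have valuation $-1$ by the von Staudt-Clausen theorem. For $p>3$ they are congruent to $\beta_{p-3}/3$ modulo $p$ by Kummer's congruence. Thus $\Delta_3\neq0$ for $p=3$ and whenever $p$ does not divide the numerator of $\beta_{p-3}$. This covers all regular primes, among them $7$, $11$ and $13$. We make no claim of non-vanishing for the remaining primes.
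\end{remark}

The degree $5$ plays no special role. For the family $\lambda\sum x_i^N+\prod x_i=0$ in $\mathbb{P}^{N-1}$, with $N\geq3$ and $p\nmid2N$, the same steps give
$$(\Fr\omega)|_0=p^{N-2}G(s)G(-s/N)^N\quad\text{in }\qp[s]/(s^{N-1}).$$
For $p>N$ this agrees with \cite{bv}, where the reciprocal series occurs because the Cartier operator is used. For the $5$-fold family proposed at the end of \cite{quintic} it reads
$$(\Fr\omega)|_0=p^5\Big(1+\frac{16}{49}L_p(3,\tau^{-2})s^3+\frac{480}{2401}L_p(5,\tau^{-4})s^5\Big).$$

\end{document}
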